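\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\seq}{\subseteq}
\newcommand{\abar}{\bar{a}}
\newcommand{\bbar}{\bar{b}}
\newcommand{\pbar}{\bar{p}}
\newcommand{\ubar}{\bar{u}}
\newcommand{\vbar}{\bar{v}}
\newcommand{\wbar}{\bar{w}}
\newcommand{\xbar}{\bar{x}}
\newcommand{\ybar}{\bar{y}}
\newcommand{\zbar}{\bar{z}}

\title[Presburger sets and lines]{A Presburger set that needs the ordering defines it along a line}
\author{Claude}
\date{Autonomous unpublished manuscript}


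\begin{document}

\begin{abstract}
We give a short proof of Conant's theorem that no structure lies strictly between $(\Z,+,0)$ and $(\Z,+,<,0)$. Directly from quantifier elimination, we show that if a Presburger set is not definable in $(\Z,+,0)$, then its preimage under some affine map $\Z\to\Z^n$ is exactly $\N$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, definitions may use parameters. Of two structures on the same universe, the first is a \emph{reduct} of the second, and the second an \emph{expansion} of the first, when each relation definable in the first is definable in the second. They are \emph{interdefinable} when they define the same relations. The purpose of this note is to give a simple proof of the following theorem.

\begin{theorem}[Conant \cite{Con}]\label{thm:premain}
Up to interdefinability, the only reducts of $(\Z,+,<,0)$ that expand $(\Z,+,0)$ are $(\Z,+,0)$ and $(\Z,+,<,0)$.
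\end{theorem}

Conant's proof combines cell decomposition for Presburger sets, a decomposition of the sets definable in $(\Z,+,0)$, and results on balls inscribed in polyhedra. It normalizes the fibers of a set in three stages and ends with a double induction. Alouf and d'Elb\'ee \cite[Theorem 5.14]{AlDel} found a second proof. They reduce the unstable case to unary sets in an elementary extension, and for the stable case they invoke the theorem of Conant and Pillay \cite{CoPi} that $(\Z,+,0)$ has no proper stable expansion of finite dp-rank. Alouf, Fornasiero, and Kaplan \cite{AFK} later used weakly minimal $1$-based groups to treat reducts of nonstandard models, which we do not consider.

The proof below needs none of these tools. It uses only Presburger's quantifier elimination and the fact that subgroups of $\Z^n$ are free. It also shows that the ordering can be recovered from a new relation $A$ by a single atomic formula $A(\abar+t\bbar)$ (Theorem \ref{thm:main}).

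Several of the ingredients have precedents. Comparing a polyhedral region with its opposite is an important step in \cite{Con}. Disposing of hyperplane sections by induction goes back at least to Muchnik \cite{Much}, and moving between chambers one wall at a time is standard for hyperplane arrangements. B\`es and Choffrut \cite{BeCh} proved that a set definable in $(\R,+,<,\Z)$ is definable in $(\R,+,<,1)$ exactly when its intersections with all rational lines are, and Theorem \ref{thm:main} is a statement of the same kind. The Presburger sets definable without the ordering were characterized, with decision procedures in view, by Choffrut and Frigeri \cite{ChFr} and then geometrically by Chistikov and Haase \cite{ChHa}. We have not compared these two characterizations with Theorem \ref{thm:main} in detail, and they may overlap with it. So we claim no priority for that statement; our contribution is the proof.

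Here is an outline. Section \ref{sec:def} reduces Theorem \ref{thm:premain} to a statement about lines. Section \ref{sec:signs} shows that, if no line recovers the ordering from $A$, then $A$ is periodic outside finitely many hyperplanes. The point is that the two ends of a line must then agree about $A$, and that traveling along two lines in succession has the same effect as crossing one wall. Section \ref{sec:proof} handles the remaining hyperplanes by induction on the dimension.

\section{Definitions and reduction to lines}\label{sec:def}

Let $\N=\{0,1,2,\ldots\}$. A \textbf{Presburger set} is a subset of some $\Z^n$ that is definable in $(\Z,+,<,0)$. A \textbf{linear form} is a homomorphism $\ell\colon\Z^n\to\Z$, which we extend linearly to $\Q^n$ when needed. We use quantifier elimination in the following form (see \cite[Corollary 3.1.21]{Mabook}).

\begin{fact}[Presburger]\label{fact:QE}
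Every Presburger set in $\Z^n$ is defined by a finite Boolean combination of inequalities $\ell(\xbar)<c$ and congruences $\ell(\xbar)\equiv c\pmod d$, where $\ell$ is a linear form, $c\in\Z$, and $d>0$.
\end{fact}

\begin{definition}
A set $A\seq\Z^n$ \textbf{halves a line} if there are $\abar,\bbar\in\Z^n$ such that
$$
\{t\in\Z:\abar+t\bbar\in A\}=\N.
$$
\end{definition}

\begin{theorem}\label{thm:main}
A Presburger set $A\seq\Z^n$ that does not halve a line is definable in $(\Z,+,0)$.
\end{theorem}

This implies Theorem \ref{thm:premain}. Indeed, let $\cM$ be a reduct of $(\Z,+,<,0)$ that expands $(\Z,+,0)$ and is not interdefinable with it. Then $\cM$ defines a Presburger set that is not definable in $(\Z,+,0)$, and this set halves a line. For fixed $\abar$ and $\bbar$, the map $t\mapsto\abar+t\bbar$ is definable in $(\Z,+,0)$. So $\cM$ defines $\N$, and hence the ordering, since $x<y$ if and only if $x-y\notin\N$.

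\section{Periodicity outside finitely many hyperplanes}\label{sec:signs}

In this section, we fix a Presburger set $A\seq\Z^n$ that does not halve a line, together with a definition of $A$ as in Fact \ref{fact:QE}. Let $\ell_i(\xbar)<c_i$, for $1\leq i\leq k$, be the inequalities that occur. We may assume that no $\ell_i$ is the zero form, since such an inequality is always true or always false. Choose an integer $m\geq 2$ that is divisible by every modulus in the definition and exceeds every $|c_i|$, and set
$$
D=\{\xbar\in\Z^n:|\ell_i(\xbar)|\geq m\text{ for all }1\leq i\leq k\}.
$$
Call two points \textbf{congruent} if their difference lies in $m\Z^n$. On $D$, the inequality $\ell_i(\xbar)<c_i$ is equivalent to $\ell_i(\xbar)<0$. Therefore:
\begin{equation}
\parbox{0.82\textwidth}{If $\xbar,\ybar\in D$ are congruent, and $\ell_i(\xbar)$ and $\ell_i(\ybar)$ have the same sign for every $i$, then $\xbar\in A\Leftrightarrow\ybar\in A$.}\tag{$\dagger$}
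\end{equation}
We will remove the hypothesis on signs from $(\dagger)$. The first step is a case in which one line is enough.

\begin{lemma}\label{lem:line}
Suppose $\xbar,\ybar\in D$ are congruent and, for each $i$, the integers $\ell_i(\xbar)$ and $\ell_i(\ybar)$ are either equal or of opposite signs. Then $\xbar\in A\Leftrightarrow\ybar\in A$.
\end{lemma}
\begin{proof}
If not, then by symmetry we may assume $\xbar\in A$ and $\ybar\notin A$. For $t\in\Z$, let $\zbar_t=\xbar+t(\xbar-\ybar)$. These points are all congruent, with $\zbar_0=\xbar$ and $\zbar_{-1}=\ybar$. Each affine function $t\mapsto\ell_i(\zbar_t)$ is either constant or changes sign between $-1$ and $0$. So, for $t\geq0$, the value $\ell_i(\zbar_t)$ has the sign of $\ell_i(\xbar)$ and is at least as large in absolute value. The same holds for $t\leq-1$ with $\ybar$ in place of $\xbar$. Thus every $\zbar_t$ lies in $D$ and, by $(\dagger)$, $\zbar_t\in A$ if and only if $t\geq0$. So $A$ halves a line, a contradiction.
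\end{proof}

\begin{lemma}\label{lem:periodic}
If $\xbar,\ybar\in D$ are congruent, then $\xbar\in A\Leftrightarrow\ybar\in A$.
\end{lemma}
\begin{proof}
Let $r_i=\ell_i(\ybar)/\ell_i(\xbar)$. We use induction on the number of negative $r_i$, that is, the number of signs on which $\xbar$ and $\ybar$ disagree. If there are none, apply $(\dagger)$. Otherwise, let $r=\min_i r_i<0$ and $I=\{i:r_i=r\}$. Set $\vbar=\ybar-r\xbar\in\Q^n$, so that $\ell_i(\vbar)=(r_i-r)\ell_i(\xbar)$. (Geometrically, $\vbar$ is a multiple of the first point on the segment from $\xbar$ to $\ybar$ at which some $\ell_i$ vanishes.)

Choose an integer $N>0$ such that $N\vbar\in m\Z^n$ and $N(r_i-r)\geq2$ for all $i\notin I$. Define
$$
\zbar=\xbar-N\vbar\qquad\text{and}\qquad\wbar=(1-m)\zbar.
$$
Both points are congruent to $\xbar$, and
$$
\frac{\ell_i(\zbar)}{\ell_i(\xbar)}=1-N(r_i-r)
\begin{cases}
=1 & \text{if $i\in I$,}\\
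\leq-1 & \text{if $i\notin I$,}
\end{cases}
\qquad\quad
\frac{\ell_i(\wbar)}{\ell_i(\zbar)}=1-m\leq-1.
$$
Hence $\zbar,\wbar\in D$, and Lemma \ref{lem:line} applies to the pairs $(\xbar,\zbar)$ and $(\zbar,\wbar)$. This gives $\xbar\in A\Leftrightarrow\wbar\in A$.

By the same ratios, $\ell_i(\wbar)$ and $\ell_i(\xbar)$ have opposite signs exactly when $i\in I$. The set $I$ is nonempty, and $\xbar$ and $\ybar$ disagree in sign at every $i\in I$. So $\wbar$ and $\ybar$ disagree on fewer signs than $\xbar$ and $\ybar$ do. By induction, $\wbar\in A\Leftrightarrow\ybar\in A$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We prove Theorem \ref{thm:main} by induction on $n$, writing ``definable'' for ``definable in $(\Z,+,0)$''. The case $n=0$ is trivial, as $\Z^0$ is a single point. Suppose $n>0$, and let $A\seq\Z^n$ be a Presburger set that does not halve a line. Take $\ell_1,\ldots,\ell_k$, $m$, and $D$ as in Section \ref{sec:signs}. The complement of $D$ is the union of the finitely many definable sets
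$$
H_{i,c}=\{\xbar\in\Z^n:\ell_i(\xbar)=c\}\qquad(1\leq i\leq k,\ c\in\Z,\ |c|<m).
$$
In particular, $D$ is definable. By Lemma \ref{lem:periodic}, $A\cap D$ is the intersection of $D$ with a union of cosets of $m\Z^n$. There are only finitely many such cosets, so $A\cap D$ is definable.

It remains to show that $A\cap H$ is definable for each nonempty $H=H_{i,c}$. Since $\ell_i\neq0$, its kernel is free abelian of rank $n-1$, and $H$ is a coset of this kernel. So $H$ is the image of a map $\Phi\colon\Z^{n-1}\to\Z^n$ of the form $\Phi(\ubar)=\pbar+L\ubar$, where $\pbar\in\Z^n$ and $L$ is an integer matrix. This map is definable, and so $B=\Phi^{-1}(A)$ is a Presburger set. Since $\Phi(\abar+t\bbar)=\Phi(\abar)+tL\bbar$, if $B$ halved a line then so would $A$. By induction $B$ is definable, and therefore so is $A\cap H=\Phi(B)$. This proves Theorem \ref{thm:main}, and with it Theorem \ref{thm:premain}.\qed

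\begin{remark}
The set $A=\{(x,y)\in\Z^2:|y|<|x|\}$ shows why the direction $\vbar$ in Lemma \ref{lem:periodic} is chosen inside a wall. Along any line not parallel to $y=x$ or $y=-x$, the set $A$ is finite or cofinite. On the other hand, $(t+1,t)\in A$ if and only if $t\geq0$.
\end{remark}

\end{document}
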